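\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\br}{\mathbf r}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Weakly stable shocks without smooth solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
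We consider hyperbolic boundary problems that have no exponentially growing mode but violate the uniform Lopatinskii condition. The theory of boundary amplification requires the zeros of the Lopatinskii determinant to be simple and to stay in the hyperbolic region (the WR class). We prove that this requirement is necessary: a strictly hyperbolic problem satisfies an estimate with finite loss of derivatives that survives perturbation of the coefficients if and only if it is uniformly stable or WR.

In three space dimensions the zeros can cross the glancing set, and we show that local existence for the nonlinear problem can then fail. This happens in ideal magnetohydrodynamics for an ordinary polytropic gas. Under an explicit inequality on the upstream state, every sufficiently strong fast shock is weakly stable, yet has arbitrarily small $C^\infty$ perturbations, compatible to all orders, from which no smooth shock solution issues on any time interval. The proof combines Airy asymptotics, a division lemma for holomorphic functions, and an iteration on shrinking domains that replaces the missing uniqueness theorem.
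\end{abstract}

\tableofcontents

\section{Introduction and main results}

A shock wave, or a hyperbolic boundary problem, is called weakly stable when its linearization has no exponentially growing mode but its Lopatinskii determinant vanishes at some real frequencies. An oscillation that meets the boundary at such a frequency is amplified on reflection. One amplification costs one derivative, which a Nash--Moser scheme can afford. Here we study a situation in which a wave is amplified an unbounded number of times in an arbitrarily short time.

The space variables are $(y,x)\in\T^{d-1}\times\R$, and $\partial_0=\partial_t$, $\partial_d=\partial_x$. We consider the $N\times N$ free boundary problem
\begin{equation}\label{pb}
\begin{aligned}
&(a)\ \ \sum_{j=0}^d A_j(v)\,\partial_jv=f(v)&&\text{in }x>\psi(t,y),\\
&(b)\ \ v=\Phi(\psi,\partial_t\psi,\nabla_y\psi)&&\text{on }x=\psi(t,y).
\end{aligned}
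\end{equation}
This is the problem for an extreme Lax shock running into a known stationary flow, once the jump conditions have been solved for the downstream state. Two questions are basic to the subject.

\medskip
(1) Does weak stability of a planar shock imply that smooth compatible data close to it launch a smooth solution for a short time?

(2) Which boundary problems satisfy an energy estimate, with any finite loss of derivatives, that persists under small changes of the coefficients?
\medskip

Under the uniform Lopatinskii condition, estimates and existence go back to Kreiss \cite{K} and Majda \cite{Ma}; see \cite{MZ} for magnetohydrodynamics (MHD). An open class of weakly stable problems, the WR class, was found in \cite{BRSZ}. We use this name in the restricted sense of \cite{CG,CGW}, where all zeros of the determinant lie in the hyperbolic region. For such problems Coulombel \cite{C} proved estimates with loss of one derivative, and Coulombel and Secchi \cite{CS} obtained nonlinear existence for weakly stable shocks in gas dynamics. Amplification was justified in \cite{CG} for linear problems and by Coulombel, Gu\`es and Williams \cite{CGW} for semilinear ones. Larger oscillations are studied in \cite{CW,W,Ki}. All these works keep the zeros away from the glancing set. Weakly stable fast MHD shocks in an ideal gas were located numerically in two dimensions by Trakhinin \cite{T}.

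We answer (1) negatively, for an open set of MHD shocks in three dimensions, and we answer (2) completely for strictly hyperbolic systems with noncharacteristic boundary.

The linear mechanism is not new. Ikawa \cite{I1,I2} showed that repeated reflections can make an oblique derivative problem for the wave equation ill posed; see also \cite{Es}. A related growth for expanding shocks was found by a mode analysis in \cite{HV}. The main difficulty here is to pass from growing modes to nonexistence for a nonlinear problem with $C^\infty$ data. Even for systems that are not hyperbolic, the general results \cite{Me} concern failure of H\"older continuity or data of finite regularity. In our case the growth rate is only the cube root of the frequency, and no uniqueness theorem is available.

\subsection{Assumptions}

The dot product on $\C^N$ is bilinear throughout.

\begin{assumption}\label{A1}
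The functions $A_j,f,\Phi$ are real analytic, the $A_j$ are symmetric, and $A_0>0$. Equation \eqref{pb}(a) has a stationary solution $\bar v(x)$ near $x=0$ with $\bar v(0)=\Phi(0)$. The matrix $A_d(\bar v(0))$ is invertible and has exactly one negative eigenvalue.
\end{assumption}

We abbreviate $A_j(\bar v(x))$ to $A_j(x)$. Frequencies are $\zeta=(\tau,\eta)\in(\C\times\R^{d-1})\setminus0$ with $\gamma:=-\im\tau\ge0$. Set
\[
K(x,\zeta)=-A_d^{-1}\Big(\tau A_0+\sum_{j=1}^{d-1}\eta_jA_j\Big),\qquad
h(\zeta)=d\Phi(0)\,(0,\tau,\eta).
\]
For $\gamma>0$ the matrix $K$ has no real eigenvalue, and exactly one eigenvalue in the lower half plane. At $x=0$ we call it the \emph{outgoing root} $\xi(\zeta)$.

\begin{assumption}\label{A2}
The outgoing root extends continuously to $\gamma=0$. It is a simple eigenvalue except on a set $\cG$ of real frequencies with $\eta\neq0$, the glancing set. At each point of $\cG$, $\tau$ is a simple root $\tau(x,\eta,\xi)$ of the characteristic polynomial, and at $x=0$, $\xi=\xi(\zeta)$,
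\begin{equation}\label{glide}
\partial_\xi\tau=0,\qquad \partial_\xi^2\tau\;\partial_x\tau>0 .
\end{equation}
\end{assumption}

The inequality says that nearly tangent rays are bent back to the front. Let $\br(\zeta)$ be an eigenvector for $\xi(\zeta)$. The covector $\br\cdot A_d$ annihilates the stable subspace of the problem frozen at $x=0$, so the Lopatinskii determinant is
\[
\Delta(\zeta)=\br(\zeta)\cdot A_d(0)\,h(\zeta).
\]
Near $\cG$ we can take $\br$, and hence $\Delta$, to be real analytic functions of $(\eta,\xi)$ that are real for real $\xi$.

\begin{assumption}[Weak stability]\label{A3}
$\Delta\ne0$ for $\gamma>0$. At a zero outside $\cG$ we have $\partial_\tau\Delta\neq0$, and at a zero in $\cG$ we have $\partial_\xi\Delta\ne0$.
\end{assumption}

\begin{assumption}[Crossing]\label{A4}
There is $\beta\in\cG$ such that $\Delta|_\cG$ takes both signs in every neighborhood of $\beta$.
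\end{assumption}

The last assumption requires $d\ge3$. It means that the zero set of $\Delta$ runs into the glancing set as the direction of $\eta$ varies.

\subsection{Main results}

\begin{theo}\label{main}
Make Assumptions \ref{A1}--\ref{A4}, let $s=40(d+3)+2$, and let $e\in\R^N$ satisfy $\br(\beta)\cdot A_0(0)e\neq0$. There is a real function $w\in C^\infty(\T^{d-1}\times\R)$, supported in $0\le x\le1$, with the following property. For every real $a\ne0$, problem \eqref{pb} with data
\[
v=\bar v+a\,w\,e,\qquad \psi=\partial_t\psi=0\qquad\text{at }t=0
\]
has no solution $(v,\psi)$ of class $C^s$ in any neighborhood of $\{t=x=0\}$ in $\{t\ge0,\ x\ge\psi\}$.
\end{theo}

Since $w$ is flat at $x=0$, these data satisfy the compatibility conditions of all orders.

Next consider ideal MHD on $\T^2\times\R$, without external forces, for a polytropic gas with exponent $\varkappa$. The equations are recalled in Appendix \ref{mhd}. We write $H=H_t+H_3e_3$ for the magnetic field, with $H_t$ tangent to the shock. A \emph{shock solution of class $C^s$} is a weak solution with a front $x=\psi(t,y)$ of class $C^s$ that is $C^s$ up to the front on each side.

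\begin{theo}\label{mainmhd}
Let $1<\varkappa\le1+\sqrt2$ and fix an upstream state with pressure $p>0$ and field $H$ such that
\begin{equation}\label{crit}
\varkappa\,p<\sqrt{\frac{\varkappa+1}{\varkappa-1}}\;|H_3||H_t|+\frac{\varkappa^2+1}{(\varkappa-1)^2}\,|H_t|^2 .
\end{equation}
Every planar fast shock running into this state with sufficiently large speed has the following properties.

(a) It is weakly stable.

(b) For every $k$ and $\eps>0$ there are initial data with front $x=0$ that are $C^\infty$ on each side, $\eps$-close to the planar shock in $C^k$, equal to it for $|x|\ge2$, satisfy $\dv H=0$ and all compatibility conditions, and for which there is no shock solution of class $C^{242}$ on any interval $[0,T]$, $T>0$.

If \eqref{crit} holds with the opposite strict inequality, all sufficiently strong fast shocks are uniformly stable.
\end{theo}

For a monatomic gas, \eqref{crit} reads $10p<12|H_3||H_t|+51|H_t|^2$. For perpendicular shocks it says that the upstream plasma beta $2p/|H|^2$ is less than $10.2$.

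To answer question (2), let $L=\partial_t+\sum_{j=1}^dA_j\partial_j$, $d\ge2$, be strictly hyperbolic with constant real coefficients and $A_d$ invertible. Let $B$ be a real $p\times N$ matrix of rank $p$, where $p\in[1,N-1]$ is the number of positive eigenvalues of $A_d$. Let $E^s(\zeta)$ be the spectral subspace of $K(\zeta)$ for the upper half plane, extended continuously to $\gamma=0$. The Lopatinskii determinant is $\det(B|_{E^s})$. The problem $(L,B)$ is \emph{uniformly stable} if this determinant never vanishes. It is \emph{WR} if the determinant has zeros, all of which are real, simple in $\tau$, and located where the eigenvalues of $K$ are real and simple.

We call $(L,B)$ \emph{structurally stable} if there are $k,\delta,\gamma_0,C>0$ such that
\begin{equation}\label{robust}
\|W\|_{L^2}\le C|\zeta|^k\Big(\big\|\widetilde A_dW'+i(\tau\widetilde A_0+\textstyle\sum_j\eta_j\widetilde A_j)W\big\|_{H^k}+|\widetilde BW(0)|\Big)
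\end{equation}
for all $\gamma\ge\gamma_0$, all $W\in H^\infty(\R_+)$, and all real smooth $\widetilde A_j(x)$ and real $\widetilde B$ within $\delta$ of $A_j$ and $B$ in $C^k_b$. Here $A_0=I$. By Plancherel's theorem this is the usual weighted energy estimate, with an arbitrary finite loss.

\begin{theo}\label{class}
The problem $(L,B)$ is structurally stable if and only if it is uniformly stable or WR.
\end{theo}

The new part is the necessity. It shows that the weak stability assumption of \cite{CG,CGW} is the most general one compatible with a perturbative quasilinear theory.

\begin{rem}
The value of $s$ is not optimized, and nothing is claimed about rougher solutions. The data in Theorem \ref{mainmhd} are close to those of a slightly accelerating shock, which is what produces the sign in \eqref{glide}. We do not treat decelerating shocks.
\end{rem}

\subsection{Outline of the proofs}

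A ray that leaves the front at an angle $|\eta|^{-1/3}$ returns after a time of the same order. For suitable directions of $\eta$ near a crossing, each reflection multiplies its amplitude by a factor larger than one. In Section \ref{stab} we make this precise by means of a holomorphic stability function $D(\tau,\eta)$, which has zeros with $\gamma\sim|\eta|^{1/3}$. We also show that $D$ is never small on a whole disc of radius $\gamma/10$.

The second property is a form of the slow decrease condition of Ehrenpreis \cite{Eh}. It allows us to divide by $D$ in spite of its zeros. In Section \ref{nonex} this yields a stability estimate for solutions with a prescribed bound, in the spirit of John \cite{J}. Iterating it, we show that \emph{any} $C^s$ solution whose data are $O(\delta)$ near the front is $O(\delta^{3/4})$ in a region of size $|\log\delta|^{-9}$. There the nonlinear terms are much smaller than $\delta$, so they cannot cancel a growing mode.

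Theorem \ref{class} is proved in Section \ref{struct}, and Theorem \ref{mainmhd} in Appendix \ref{mhd}.

\section{The stability function}\label{stab}

\subsection{The linearized problem and its transpose}

Set $W(t,y,x)=(v-\bar v)(t,y,x+\psi)$. With $v=\bar v(x+\psi)+W$, problem \eqref{pb} becomes
\begin{equation}\label{flat}
\begin{aligned}
&\sum_{j<d}A_j(v)(\partial_j-\partial_j\psi\,\partial_x)W+A_d(v)\partial_xW=f(v)-A_d(v)\bar v'(x+\psi),\\
&W|_{x=0}=\Phi(\psi,d\psi)-\bar v(\psi).
\end{aligned}
\end{equation}
The right side of the first equation vanishes when $W=0$, whatever $\psi$ is. Hence
\begin{equation}\label{lin}
\mathcal LW:=\sum_{j=0}^dA_j(x)\partial_jW+Z(x)W=\mathcal N,\qquad
W|_{x=0}=h(\partial_t,\partial_y)\psi+h_*\psi+\mathcal M,
\end{equation}
where $Z$ is analytic, $h_*\in\R^N$, and $|\mathcal N|,|\mathcal M|\le C(|W|+|dW|+|\psi|+|d\psi|)^2$ for small arguments.

Fix $\ell,c_0>0$ such that on $[0,\ell]$ the solution $\bar v$ is analytic, $A_d$ is invertible and $A_0+c_0A_d>0$. In this section $\|\cdot\|$ is the norm of $L^2(0,\ell)$. With $A(\zeta)=\tau A_0+\sum\eta_jA_j$, let
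\[
PW=A_dW'+iA(\zeta)W+ZW,\qquad P^t\phi=-(A_d\phi)'+iA(\zeta)\phi+Z^T\phi .
\]
Multiplying $P^t\phi$ by $e^{2c\gamma x}\bar\phi$ and integrating gives, for $c\in\{0,c_0\}$ and $\gamma\ge\gamma_0$ large,
\begin{equation}\label{energy}
(\bar\phi\cdot A_d\phi)(0)-e^{2c\gamma\ell}(\bar\phi\cdot A_d\phi)(\ell)+c_1\gamma\|e^{c\gamma x}\phi\|^2\le C\|e^{c\gamma x}P^t\phi\|^2 .
\end{equation}

Let $e_0$ and $e_\ell$ be unit eigenvectors of $A_d(0)$ and $A_d(\ell)$ for the negative eigenvalue. Solve $P^t\phi=0$ with $\phi(\ell)=e_\ell$. By \eqref{energy}, $(\bar\phi\cdot A_d\phi)(0)<0$, so $0<|\phi(0)|\le C|\phi(0)\cdot e_0|$. Put $\phi_\zeta=\phi/(\phi(0)\cdot e_0)$. This function is holomorphic in $\tau$ for $\gamma>\gamma_0$, and
\begin{equation}\label{phib}
|\phi_\zeta(0)|+\|e^{c_0\gamma x}\phi_\zeta\|\le C .
\end{equation}
The \emph{stability function} is
\[
D(\zeta)=\phi_\zeta(0)\cdot A_d(0)\big(h(\zeta)-ih_*\big).
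\]
It is holomorphic in $\tau$, and $|D(\zeta)|\le C|\zeta|$. We compute it by comparison with approximate solutions.

\begin{lem}\label{compare}
Suppose $\tilde\phi(\ell)=0$, $\tilde\phi(0)\neq0$ and $\|P^t\tilde\phi\|\le\epsilon|\tilde\phi(0)|$ with $\epsilon$ small. Then $|\tilde\phi(0)\cdot e_0|\ge c|\tilde\phi(0)|$ and $\phi_\zeta(0)=\tilde\phi(0)/(\tilde\phi(0)\cdot e_0)+O(\epsilon)$.
\end{lem}

\begin{proof}
Let $\omega=\tilde\phi-(\tilde\phi(0)\cdot e_0)\phi_\zeta$. Then $\omega(\ell)\in\C e_\ell$, and $\omega(0)$ lies in $e_0^\perp$, where $A_d(0)$ is positive. Thus \eqref{energy} gives $|\omega(0)|\le C\epsilon|\tilde\phi(0)|$, and both claims follow from \eqref{phib}.
\end{proof}

\subsection{Lower bounds and zeros}

Let $\mathcal A=\Ai'/\Ai$. The zeros of $\Ai$ are real, and its classical asymptotics \cite[Chapter 11]{O} give
\begin{equation}\label{airy}
|\mathcal A(z)|\le C\big(1+|z|^{1/2}+|\im z|^{-1}\big),\qquad \mathcal A'(z)=z-\mathcal A(z)^2 .
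\end{equation}
Let $z_0<0$ be a zero of $\Ai'$. Since $\mathcal A'(z_0)=z_0$, for small real $\mu$ the function
\begin{equation}\label{root}
\mathcal A(z)+i\mu\quad\text{has a zero at}\quad z=z_0-i\mu/z_0+O(\mu^2).
\end{equation}
By choosing the sign of $\mu$ we can place this zero in either half plane.

\begin{prop}\label{D}
(a) There is $C_0$ such that, whenever $\gamma\ge C_0\log(2+|\zeta|)$,
\[
\sup_{|\tau'-\tau|\le\gamma/10}|D(\tau',\eta)|\ge1 .
\]

(b) There are $\zeta_n=(\tau_n,\eta_n)$ with $\eta_n\in\Z^{d-1}$ and $\lambda_n:=|\eta_n|\to\infty$ such that
\[
D(\zeta_n)=0,\qquad\gamma_n\ge c\lambda_n^{1/3},\qquad|\zeta_n|\le C\lambda_n,\qquad
\phi_{\zeta_n}(0)\to\frac{\br(\beta)}{\br(\beta)\cdot e_0}.
\]
\end{prop}

\begin{proof}
By compactness it suffices to prove (a) in a conic neighborhood of each frequency. Taking $C_0$ large makes both $\gamma$ and $|\zeta|$ large.

\textbf{1. Invariant blocks.} Write $\zeta=\Lambda\check\zeta$ with $\Lambda\sim|\zeta|$. The equation $P^t\phi=0$ reads $\phi'=(-i\Lambda K(x,\check\zeta)+Z_1(x))\phi$. Let the columns of $Q_0$ be a basis, holomorphic in $x$ and $\check\tau$, of the spectral subspace for an isolated group of eigenvalues, and write $KQ_0=Q_0J$. The equation
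\[
i(KQ_1-Q_1J)+Q_0J_1=Z_1Q_0-Q_0'
\]
has a holomorphic solution $(Q_1,J_1)$. Indeed, its component in the range of $Q_0$ determines $J_1$, and its complementary spectral component is a Sylvester equation for $Q_1$ with disjoint spectra. As in the diagonalization of \cite{C,CGW}, the function $\phi=(Q_0+\Lambda^{-1}Q_1)u$ then satisfies
\begin{equation}\label{block}
|P^t\phi|\le C\big|u'-(-i\Lambda J+J_1)u\big|+C\Lambda^{-1}|u| .
\end{equation}

\textbf{2. Away from the glancing set.} Take $\Lambda=|\zeta|$. The outgoing root continues to a simple eigenvalue $J=\xi(x,\check\zeta)$ on some interval $[0,\ell']$. Its eigenvector satisfies $(\im\xi)\,\bar\br\cdot A_d\br=\check\gamma\,\bar\br\cdot A_0\br$, so $\im\xi\le-c\check\gamma$. Therefore $u=\exp\int_0^x(-i\Lambda\xi+J_1)$ is $O(e^{-c\gamma x})$. Cut off the corresponding $\phi$ on $[\ell'/2,\ell']$. For $C_0$ large the total error is $O(\Lambda^{-1})$, and Lemma \ref{compare} gives
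\[
D(\zeta)=\Lambda\,\Delta(\check\zeta)/(\br\cdot e_0)+O(1).
\]
Near a zero of $\Delta$, Assumption \ref{A3} shows that $\Delta$ is a nonvanishing multiple of $\check\tau-\tau_L(\check\eta)$, with $\im\tau_L\ge0$. Hence $|\Delta(\check\zeta)|\ge c\check\gamma$ in all cases, and $|D|\ge c\gamma-C\ge1$.

\textbf{3. Airy asymptotics.} Now work near a point of $\cG$, with $\Lambda=|\eta|$ and $\check\zeta=(\sigma,\vartheta)$. By Assumption \ref{A2} the outgoing root is a double eigenvalue with a single eigenvector. Choose a basis $\br_1,\br_2$ of the corresponding spectral subspace, real for real arguments, in which
\begin{equation}\label{J}
J=\xi_*I+\begin{pmatrix}0&1\\-q&0\end{pmatrix}.
\end{equation}
To do so, let $\xi_*$ be half the trace, pick $\br_2$ not an eigenvector, and set $\br_1=(K-\xi_*)\br_2$. The relation $(\xi-\xi_*)^2+q=0$ holds when $\sigma=\tau(x,\vartheta,\xi)$. Differentiating it, we find at the base point
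\[
q=0,\qquad\partial_\sigma q=-2/\partial_\xi^2\tau\neq0,\qquad\partial_xq=2\partial_x\tau/\partial_\xi^2\tau>0 .
\]
Locally $\cG$ is the graph $\sigma=\sigma_g(\vartheta)$ on which $q|_{x=0}$ vanishes.

In the system $u'=(-i\Lambda J+J_1)u$, remove the trace by a scalar exponential factor, eliminate $u_2$, and remove the first order term. The result is a scalar equation $\omega''=\Lambda^2q_\Lambda\omega$, where $q_\Lambda=q+O(\Lambda^{-1})$ is holomorphic in a fixed neighborhood. Up to a common scalar factor,
\[
u_1=\omega,\qquad u_2=i\Lambda^{-1}\omega'\,(1+O(\Lambda^{-1}))+O(\Lambda^{-1})\,\omega .
\]
The function $q_\Lambda$ has a simple zero $x_\Lambda$ in $x$. Langer's variable
\[
\fq=\Big(\frac32\int_{x_\Lambda}^x\sqrt{q_\Lambda}\Big)^{2/3}
\]
is holomorphic and satisfies $\fq\,(\partial_x\fq)^2=q_\Lambda$. Moreover $\fq=\fq^0+O(\Lambda^{-1})$, where $\fq^0$ is the same expression formed with $q$. It is real for real arguments, with $\partial_x\fq^0>0$ and $\partial_\sigma\fq^0\neq0$. The function
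\[
\omega=(\partial_x\fq)^{-1/2}\Ai(\Lambda^{2/3}\fq)
\]
solves $\omega''=(\Lambda^2q_\Lambda+O(1))\omega$. By \eqref{block} it yields a function $\phi$ with $|P^t\phi|\le C\Lambda^{-1}|\phi|$ on some interval $[0,\ell']$.

Shrink $\ell'$, and then the neighborhood of the base frequency, so that on $[\ell'/4,\ell']$ the function $\fq$ is close to the positive real axis and bounded away from $0$, and $\im\xi_*$ is small compared with $|\fq|^{1/2}$. Then $|\phi|$ decays there at a rate at least $c\Lambda$. If $\tilde\phi$ is $\phi$ cut off on $[\ell'/2,\ell']$, it follows that $\|P^t\tilde\phi\|\le C\Lambda^{-1}\|\tilde\phi\|$. Inequality \eqref{energy} then gives $\|\tilde\phi\|\le C|\tilde\phi(0)|$, so Lemma \ref{compare} applies with $\epsilon=C\Lambda^{-1}$.

From now on all functions are evaluated at $x=0$. Set
\[
\fm=\Lambda^{-1/3}\mathcal A(\Lambda^{2/3}\fq),\qquad\alpha_j=\br_j\cdot A_d\,h(\check\zeta).
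\]
Since $|\im\fq|\ge c\gamma/\Lambda$, \eqref{airy} gives $|\fm|\le C(\Lambda^{-1/3}+|\fq|^{1/2}+\gamma^{-1})$, which is as small as we please. We obtain
\begin{equation}\label{asym}
\begin{aligned}
\phi_\zeta(0)&=\mathsf u\,\big(\br_1+i\,\partial_x\fq^0\,\fm\,\br_2\big)+O(\Lambda^{-1}),\\
D(\zeta)&=\Lambda\,\mathsf u\,\big(\alpha_1+i\,\partial_x\fq^0\,\fm\,\alpha_2\big)+O(1),
\end{aligned}
\end{equation}
where the normalizing factor $\mathsf u$ is holomorphic in $\sigma$ and bounded above and below.

\textbf{4. The lower bound near $\cG$.} The eigenvector of $J$ for the eigenvalue $\xi$ is $\br_1+(\xi-\xi_*)\br_2$. Thus $\Delta=\alpha_1$ on $\cG$, and $\partial_\xi\Delta=\alpha_2$ at a zero in $\cG$. If $\Delta\ne0$ at the base point, \eqref{asym} gives $|D|\ge c\Lambda$. Otherwise $\alpha_2\ne0$, and with a new factor $\mathsf u$,
\begin{equation}\label{asym2}
D=\Lambda\,\mathsf u\,\big(\fm+ib+O(\Lambda^{-1})\big),\qquad b=-\frac{\alpha_1}{\alpha_2\,\partial_x\fq^0}.
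\end{equation}
Here $b$ is holomorphic, real for real $\sigma$, and zero at the base point.

Suppose that $|\fm+ib|\le A/\Lambda$ on a disc of radius $\gamma/(10\Lambda)$ in the variable $\sigma$. On the concentric disc of half the radius, Cauchy's estimate gives $|\partial_\sigma\fm|\le C(1+A)$. The Riccati equation in \eqref{airy} reads
\[
\partial_\sigma\fm=\Lambda\,\partial_\sigma\fq\,(\fq-\fm^2).
\]
Hence $|\fq+b^2|\le C(1+A)/\Lambda$ on the smaller disc. A second use of Cauchy's estimate gives $|\partial_\sigma(\fq+b^2)|\le C(1+A)/\gamma$ at the center. The left side is bounded below, because $b$ is small and $\partial_\sigma\fq^0\neq0$. Thus $A\ge c\gamma-1$. With \eqref{asym2} this proves (a).

\textbf{5. Zeros.} Take $\beta=(\sigma_0,\vartheta_0)$ as base point, and let $\kappa=\partial_\sigma\fq^0$ there. By \eqref{root}, choose a real $\mu\ne0$ such that $z\mapsto\mathcal A(\kappa z)+i\mu$ has a zero with $\im z<0$.

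The smooth function $b_g(\vartheta)=b(\sigma_g(\vartheta),\vartheta)$ vanishes at $\vartheta_0$. By Assumption \ref{A4} there are $\vartheta_n\to\vartheta_0$ with $b_g(\vartheta_n)/\mu>0$. Let $\eta_n$ be a lattice point nearest to $(\mu/b_g(\vartheta_n))^3\vartheta_n$. Rounding changes the direction by $O(\lambda_n^{-1})$, so $\lambda_n^{1/3}b_g(\eta_n/\lambda_n)\to\mu$. Put $\sigma=\sigma_g(\eta_n/\lambda_n)+\lambda_n^{-2/3}z$. By \eqref{asym2},
\[
\lambda_n^{-2/3}D/\mathsf u\longrightarrow\mathcal A(\kappa z)+i\mu
\]
locally uniformly in $\im z<0$. Hurwitz's theorem gives the zeros, and \eqref{asym} gives the limit of $\phi_{\zeta_n}(0)$.
\end{proof}

\section{Nonexistence of smooth solutions}\label{nonex}

Let $m=20(d+3)$, so that $s=2m+2$. In this section $(W,\psi)$ is an arbitrary $C^s$ solution of \eqref{flat} near $\{t=x=0\}$. We assume that $\psi=\partial_t\psi=0$ at $t=0$ and that $W_0=W|_{t=0}$ is smooth and flat at $x=0$. Constants may depend on this solution. Set $\Omega_r=\{t\ge0,\ x\ge0,\ t+c_0x\le r\}$ and
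\[
\cE(r)=\|W\|_{C^1(\Omega_r)}+\|\psi\|_{C^1(0\le t\le r)},\qquad\cI(r)=\sup_{c_0x\le r}|W_0| .
\]

\subsection{Preliminaries}

The first equation in \eqref{flat} expresses $\partial_tW$ linearly in terms of $W$ and its space derivatives, with $C^{s-1}$ coefficients. By induction on the number of time derivatives, $W$ vanishes to order $s$ on $\{t=x=0\}$. Since $\Delta(-i,0)\ne0$, we have $h(1,0)\neq0$. So one component of the boundary condition can be solved as $\partial_t\psi=G(W,\psi,\nabla_y\psi)$ with $G(0)=0$. The same induction shows that $\psi$ vanishes to order $s$ at $t=0$. Thus, for small $r$,
\begin{equation}\label{taylor}
|\partial^\alpha\psi|\le Ct^{s-|\alpha|}\quad(|\alpha|\le s),\qquad\cE(r)\le Cr^{s-1}\le r^{2m}.
\end{equation}

Let $\chi\in C^\infty(\R)$ equal $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$, and let $\chi_r=\chi((t+c_0x)/r)$. Define
\[
\hat\psi(\zeta)=\int_0^\infty\!\!\int_{\T^{d-1}}e^{-i(\tau t+\eta\cdot y)}\chi_r\psi\,dy\,dt ,
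\]
which is entire in $\tau$, and define $\widehat W(\zeta,x)$ in the same way.

\begin{lem}\label{dual}
For small $r$, $\gamma>\gamma_0$ and $\eta\in\Z^{d-1}$,
\begin{equation}\label{id}
\big|iD(\zeta)\hat\psi(\zeta)+I(\zeta)\big|\le C\big(\cE(r)^2+r^{-1}e^{-\gamma r/2}\cE(r)\big),
\end{equation}
where
\[
I(\zeta)=\iint e^{-i\eta\cdot y}\,\chi(c_0x/r)\,\phi_\zeta\cdot A_0W_0\,dy\,dx,\qquad|I(\zeta)|\le C\,\cI(r).
\]
\end{lem}

\begin{proof}
Since $\widehat W$ vanishes at $x=\ell$ and $P^t\phi_\zeta=0$, we have
\[
\phi_\zeta(0)\cdot A_d(0)\widehat W(\zeta,0)+\int_0^\ell\phi_\zeta\cdot P\widehat W\,dx=0 .
\]
Substitute the transforms of \eqref{lin} multiplied by $\chi_r$. The linear boundary terms give $iD\hat\psi$, and the initial value gives $I$. By \eqref{phib}, the terms $\mathcal N$ and $\mathcal M$ contribute $O(\cE(r)^2)$. The commutators with $\chi_r$ are $O(r^{-1}\cE(r))$ and are supported where $t+c_0x\ge r/2$. There \eqref{phib} and $|e^{-i\tau t}|=e^{-\gamma t}$ supply the factor $e^{-\gamma r/2}$.
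\end{proof}

We use the following classical division lemma; see \cite{Eh,Ho}. Here $B_\rho$ is the closed disc $|z|\le\rho$.

\begin{lem}\label{divide}
If $F$ and $G\not\equiv0$ are holomorphic near $B_{3\rho}$, then
\[
|F(0)|\le\sup_{B_{3\rho}}|FG|\;\sup_{B_{3\rho}}|G|\;\Big(\sup_{B_\rho}|G|\Big)^{-2}.
\]
\end{lem}

\begin{proof}
Let $M=\sup_{B_{3\rho}}|G|$. The function $u=\log(M/|G|)$ is nonnegative and superharmonic. The normalized Poisson kernel of $B_{3\rho}$ is at least $1/2$ on $B_\rho$. So the mean of $u$ over $\partial B_{3\rho}$ is at most $2u(z)$ for every $z\in B_\rho$. Now apply the submean inequality to $\log|F|=\log|FG|-\log M+u$.
\end{proof}

\subsection{Iteration on shrinking domains}

\begin{lem}\label{step}
There is $r_*>0$ such that, if $r\le r_*$, $0<\eps\le r^m$, $\cE(r)\le\eps$ and $\cI(r)\le\eps^2$, then $\cE(r/30)\le\eps^{3/2}$.
\end{lem}

\begin{proof}
Set $\Lambda=\eps^{-2/m}$ and $\gamma=3r^{-1}\log(1/\eps)$. Then $\Lambda^{d+3}=\eps^{-1/10}$ and $r^{-1}\le\Lambda^{1/2}$. For $r_*$ small,
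\[
C_0\log(2+2\Lambda)\le\gamma\le\Lambda .
\]

\textbf{1. Low frequencies.} Let $\im\tau=-\gamma$ and $|\zeta|\le2\Lambda$. On the disc $|\tau'-\tau|\le3\gamma/10$ we have $\gamma'\ge7\gamma/10$, hence $e^{-\gamma'r/2}\le\eps$. Lemma \ref{dual} gives $|D\hat\psi|\le C\Lambda\eps^2$ on this disc, where also $|D|\le C\Lambda$. By Proposition \ref{D}(a) and Lemma \ref{divide},
\[
|\hat\psi(\zeta)|\le C\Lambda^2\eps^2 .
\]

\textbf{2. The front.} By \eqref{taylor}, the function $e^{-\gamma t}\chi_r\psi$, extended by zero to $t<0$, is bounded in $C^s$ uniformly in $r$ and $\gamma$. Hence $|\hat\psi(\zeta)|\le C|\zeta|^{-s}$ for $\im\tau=-\gamma$ and $|\zeta|\ge2\Lambda$. For $t\le r/30$ we have $e^{\gamma t}\le\eps^{-1/10}$ and $\chi_r=1$ on the boundary. Fourier inversion therefore gives
\[
\|\psi\|_{C^1(0\le t\le r/30)}\le C\eps^{-1/10}\big(\Lambda^{d+3}\eps^2+\Lambda^{d+1-s}\big)\le C\eps^{9/5}.
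\]

\textbf{3. The interior.} The boundary condition now gives $|W|\le C\eps^{9/5}$ on the face $x=0$ of $\Omega_{r/30}$. The slanted face is spacelike, since $A_0+c_0A_d>0$. The energy inequality for the symmetric system $\mathcal LW=\mathcal N$ yields $\|W\|_{L^2(\Omega_{r/30})}\le C\eps^{9/5}$.

Since $\Lambda^{-1}\le r^2$, every point of $\Omega_{r/30}$ lies in a simplex of fixed shape and size $\Lambda^{-1}$ contained in $\Omega_{r/30}$. On it, compare $W$ with its Taylor polynomial of degree $s-1$ and use the equivalence of norms on polynomials. This gives
\[
\|W\|_{C^1(\Omega_{r/30})}\le C\big(\Lambda^{(d+3)/2}\eps^{9/5}+\Lambda^{1-s}\big)\le C\eps^{7/4}.
\]
Thus $\cE(r/30)\le C\eps^{7/4}$, which is at most $\eps^{3/2}$ for $r_*$ small.
\end{proof}

\begin{prop}\label{cond}
If $r$ is small enough, $0<\delta\le r^{2m}$ and $\cI(r)\le\delta$, then
\[
\cE\big(r|\log\delta|^{-9}\big)\le\delta^{3/4}.
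\]
\end{prop}

\begin{proof}
Let $J\ge0$ be the least integer such that $\eps_0:=\delta^{(2/3)^J/2}\ge r^{2m}$. Then $\eps_0\le r^m$, and $\cE(r)\le\eps_0$ by \eqref{taylor}. Set $r_j=30^{-j}r$ and $\eps_{j+1}=\eps_j^{3/2}$. If $r\le1/900$, then $\eps_j\le r_j^m$ for all $j$. Moreover $\eps_j^2\ge\delta$ for $j\le J$. Applying Lemma \ref{step} for $j=0,\dots,J$ gives $\cE(r_{J+1})\le\eps_J^{3/2}=\delta^{3/4}$. Finally $(3/2)^J\le|\log\delta|/2$ and $30<(3/2)^9$, so $30^{J+1}\le|\log\delta|^9$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take the sequence of Proposition \ref{D}(b), and pass to a subsequence with $\lambda_1\ge2$ and $\lambda_n\ge\lambda_{n-1}^{40}$. Let $\theta\in C_0^\infty((1,2))$ be nonnegative with integral one, and define
\[
w(y,x)=\sum_{n\ge1}\delta_n\,\theta(\lambda_n^2x)\cos(\eta_n\cdot y),\qquad\delta_n=\exp(-\lambda_n^{1/40}).
\]
The terms have disjoint supports, and the series converges in $C^\infty$. Suppose that a $C^s$ solution exists, so that $W_0=a\,w\,e$.

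For $n$ large let $r=c_0\lambda_{n-1}^{-2}\ge c_0\lambda_n^{-1/20}$. The terms of index less than $n$ vanish on $c_0x\le r$. So $\cI(r)\le\delta:=C\delta_n$ with $C\ge1$, and $\delta\le r^{2m}$. Proposition \ref{cond} gives
\[
\cE(r')\le C\delta_n^{3/4},\qquad r':=r|\log\delta|^{-9}\ge c_0\lambda_n^{-11/40}.
\]
Apply Lemma \ref{dual} with radius $r'$ at the frequency $\zeta_n$. There $D$ vanishes and $\gamma_nr'\ge c\lambda_n^{7/120}$. Since $7/120>1/40$,
\begin{equation}\label{upper}
|I(\zeta_n)|\le C\delta_n^{3/2}+C\lambda_n\exp(-c\lambda_n^{7/120})=o(\delta_n\lambda_n^{-2}).
\end{equation}

On the other hand, only the $n$-th term of $w$ contributes to $I(\zeta_n)$. On its support the cutoff equals $1$. Also $\phi_{\zeta_n}(x)=\phi_{\zeta_n}(0)+O(\lambda_n^{-1})$ there, because $|\phi_{\zeta_n}'|\le C\lambda_n|\phi_{\zeta_n}|$ and $x\le2\lambda_n^{-2}$. By Proposition \ref{D}(b) and the choice of $e$, we get $|I(\zeta_n)|\ge c|a|\delta_n\lambda_n^{-2}$ for large $n$. This contradicts \eqref{upper}. \qed

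\section{Structurally stable boundary problems}\label{struct}

We use two standard facts about strictly hyperbolic systems \cite{K}, \cite[Chapter VII]{CP}. First, $E^s$ is jointly continuous in the coefficients and the frequency, up to $\gamma=0$. Second, near any frequency where the Lopatinskii determinant is nonzero there is a Kreiss symmetrizer depending smoothly on the coefficients.

\begin{proof}[Proof of Theorem \ref{class}]
\textbf{1. Sufficiency.} This is the argument of \cite{K,C,CGW}. Let $\Lambda=|\zeta|$, and let $F$ and $g$ be the interior and boundary terms in \eqref{robust}. Away from the zeros, the symmetrizers give an estimate without loss.

Near a zero, the eigenvalues remain simple for all $x$ if $\delta$ is small. As in Step 1 of the proof of Proposition \ref{D}, a change of unknown $W\mapsto V=(V_{in},V_{out})$ diagonalizes the system up to $O(\Lambda^{-1})$. With $X=\gamma^{-1/2}(\|F\|+\Lambda^{-1}\|V\|)$, the scalar energy estimates give
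\[
\gamma^{1/2}\|V_{out}\|+|V_{out}(0)|\le CX,\qquad\gamma^{1/2}\|V_{in}\|\le C(|V_{in}(0)|+X).
\]
The perturbed determinant is real for real $\tau$, so its simple zero stays real and its modulus is at least $c\gamma/\Lambda$. Hence
\[
|V_{in}(0)|\le C\Lambda\gamma^{-1}\big(|g|+|V_{out}(0)|+\Lambda^{-1}|V(0)|\big).
\]
For large $\gamma$ the error terms are absorbed, and \eqref{robust} follows.

\textbf{2. The stable subspace at a zero is real.} Now let $(L,B)$ be structurally stable. So are all nearby constant coefficient problems. None of them has a zero with $\gamma>0$, since the dilates of the corresponding decaying solution would violate \eqref{robust}.

Let $\zeta_0$ be a real zero, $E=E^s(\zeta_0)$, and $0\ne e\in E\cap\ker B$. Suppose that $\re e$ and $\im e$ are independent. For $\zeta$ near $\zeta_0$ with $\gamma>0$, choose $e(\zeta)\in E^s(\zeta)$ close to $e$. Some real $\widetilde B$ close to $B$ annihilates $\re e(\zeta)$ and $\im e(\zeta)$, which is impossible. It follows that $E\cap\ker B$ is a line, spanned by a real vector $e$. The same argument, applied to the row space of $B$ and the annihilator of $E^s$, shows that a nonzero \emph{real} covector vanishes on $E+\ker B$.

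Suppose that $E\neq\bar E$. The real space $\im E$ then has dimension at least $p+1$, and it lies in a common hyperplane with $\ker B$. So the two meet in dimension at least two. Choose $e'\in E$ with $\im e'\in\ker B$ independent of $e$. For small $t\ne0$, some real $\widetilde B$ close to $B$ annihilates $e+t\re e'$ and $\im e'$, and hence $e+te'$. This contradicts the previous paragraph applied to $(L,\widetilde B)$. Thus $E=\bar E$, and all eigenvalues of $K(\zeta_0)$ are real.

\textbf{3. Zeros in the hyperbolic region are simple.} Suppose the eigenvalues of $K(\zeta_0)$ are simple. With a suitable basis of $E^s$, the determinant is holomorphic in $\tau$ and real for real $\tau$. Since $B|_E$ has rank $p-1$, there is a real $B_1$ such that the determinant of $B+tB_1$ at $\zeta_0$ has nonzero derivative in $t$. If the zero had order $n\ge2$, it would split into zeros $\tau_0+(ct)^{1/n}(1+o(1))$ with $c\ne0$ real. For one sign of $t$, one of these has $\gamma>0$. Hence $n=1$.

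\textbf{4. Reduction of a glancing zero.} It remains to exclude multiple eigenvalues. Suppose $K(\zeta_0)$ has one. Then $\eta_0\neq0$, and we take $|\eta_0|=1$. By strict hyperbolicity all eigenspaces are lines, so $K(\zeta_0)$ is conjugate to a companion matrix. By a small change of $A_1,\dots,A_{d-1}$ we can arrange that it has one double eigenvalue and $N-2$ simple real ones.

For $\zeta=(\sigma,\eta_0)$ with $\sigma$ near $\tau_0$, choose $\br_1,\br_2$ as in \eqref{J}. Then $q(\tau_0)=0$, and $q'(\tau_0)\ne0$ by strict hyperbolicity. Let $E_{in}$ be the span of the simple eigenvectors that are stable for $\gamma>0$. The new stable subspace at $\zeta_0$ is $\C\br_1\oplus E_{in}$, which is real and close to $E$. After a small change of $B$, we may assume that $B$ annihilates a vector of $\br_1+E_{in}$ and is injective on $\C\br_2\oplus E_{in}$. The new problem is still structurally stable.

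Let $B_1$ be the real matrix that sends $\br_1(\tau_0)$ to $B\br_2(\tau_0)$ and annihilates the other basis vectors at $\tau_0$. For $\widetilde B=B+aB_1$, the equation $\widetilde B(u_1\br_1+u_2\br_2+V)=0$ has a solution $V\in E_{in}(\sigma)$ exactly when
\begin{equation}\label{red}
u_2+b(\sigma,a)u_1=0,
\end{equation}
where $b$ is holomorphic and $b(\tau_0,a)=a$.

\textbf{5. An explicit growing mode.} Let $\mathsf N(\sigma)$ send $\br_1$ to $\br_2$ and annihilate the other basis vectors. It is holomorphic and real for real $\sigma$. So for $\im\sigma\neq0$ we can write $\mathsf N(\sigma)=\sigma\mathsf N_0+\mathsf N_1$, with real matrices $\mathsf N_0=\im\mathsf N/\im\sigma$ and $\mathsf N_1$ that stay bounded as $\sigma\to\tau_0$. Fix $\theta\in C_0^\infty(\R)$ equal to $x$ on $[0,1]$. For a small fixed $\kappa>0$, the coefficients
\[
\widetilde A_0=I+\kappa\theta A_d\mathsf N_0,\qquad\widetilde A_j=A_j+\kappa\theta\,\eta_{0,j}A_d\mathsf N_1\ \ (1\le j<d),\qquad\widetilde A_d=A_d
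\]
are admissible in \eqref{robust}. At the frequency $\Lambda(\sigma,\eta_0)$ their only effect is to replace $q$ by $q+\kappa\theta(x)$ in \eqref{J}. On $[0,1]$ this block has the exact solution
\[
e^{i\Lambda\xi_*x}(u_1,u_2),\qquad u_1=\Ai\big((\Lambda/\kappa)^{2/3}(q+\kappa x)\big),\qquad u_2=-i\Lambda^{-1}u_1' .
\]
Take $a=\mu(\kappa/\Lambda)^{1/3}$ and $\sigma=\tau_0+(\kappa/\Lambda)^{2/3}z$. Then \eqref{red} at $x=0$ becomes
\[
\mathcal A(q'(\tau_0)z)+i\mu+o(1)=0\qquad(\Lambda\to\infty).
\]
By \eqref{root} and Hurwitz's theorem, for a suitable $\mu$ this equation has roots $z_\Lambda$ converging to a point with $\im z<0$. For these roots $\gamma\sim\Lambda^{1/3}$.

Cut off the Airy solution on $[1/2,1]$, where it is $O(e^{-c\Lambda})$ with all derivatives. Add the decaying exponentials with initial value $V\in E_{in}$. The resulting $W$ satisfies $\widetilde BW(0)=0$ and $\|W\|_{L^2}\ge c\Lambda^{-1/2}$, while the right side of \eqref{robust} is $O(e^{-c\Lambda})$. This contradiction completes the proof.
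\end{proof}

\appendix
\section{Strong fast shocks in magnetohydrodynamics}\label{mhd}

Here we prove Theorem \ref{mainmhd}. The equations are $\partial_tU+\sum\partial_jF_j=0$ and $\dv H=0$. With $\Gamma=\varkappa-1$, $p_*=p+\frac12|H|^2$ and $E=p/\Gamma+\frac12\rho|u|^2+\frac12|H|^2$, we have $U=(\rho,\rho u,H,E)$ and
\[
\begin{aligned}
F\cdot k=\big(&\rho\,u\cdot k,\ \ \rho(u\cdot k)u+p_*k-(H\cdot k)H,\\
&(u\cdot k)H-(H\cdot k)u,\ \ (E+p_*)\,u\cdot k-(u\cdot H)H\cdot k\big).
\end{aligned}
\]
Following Godunov \cite{Go}, add $\Theta\dv H$ with $\Theta=(0,H,u,u\cdot H)$. In the variables $v=(p,u,H,S)$, where $S$ is the entropy, this gives the symmetric system
\begin{equation}\label{sym}
\begin{aligned}
&\frac{D_tp}{\rho c^2}+\dv u=0,&&\rho D_tu+\nabla p_*-H\cdot\nabla H=0,\\
&D_tH+H\dv u-H\cdot\nabla u=0,&&D_tS=0,
\end{aligned}
\end{equation}
with $D_t=\partial_t+u\cdot\nabla$ and $c^2=\varkappa p/\rho$. Its matrices are $A_j=A_0(dU)^{-1}(dF_j+\Theta\,dH_j)$.

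Let $[\,\cdot\,]$ denote the downstream value minus the upstream value, and let $n=(-\nabla\psi,1)$. The jump conditions, which include $[H\cdot n]=0$, imply
\begin{equation}\label{RH}
-\partial_t\psi\,[U]+[F\cdot n]+\Theta\,[H\cdot n]=0,
\end{equation}
with $\Theta$ evaluated downstream. Where $A_3$ is invertible, \eqref{RH} can be solved locally for the downstream state.

\textbf{1. Normalization.} Choose the frame and units so that the planar shock is at rest and $\rho=c=1$, $u=Me_3$ downstream, in $x>0$. Upstream, $\rho=1/R$ and $u_3=RM$. Unmarked quantities now refer to the downstream state. As the shock speed tends to infinity, the normalized upstream pressure $p^-$ and field $H^-$ are $\eps^2$ and $\eps$ times their original values, with $\eps\to0$. Condition \eqref{crit} is invariant under this scaling. The fast shock is a regular perturbation of the gas dynamical shock at $\eps=0$. With $\nu^2=1-M^2$, we have modulo $O(\eps^2)$
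\begin{equation}\label{limit}
R=\frac{\varkappa+1}{\varkappa-1},\qquad M^2=\frac{\varkappa-1}{2\varkappa},\qquad RM^2=\nu^2,\qquad\varkappa(\nu^2-M^2)=1 .
\end{equation}
For small $\eps$, $A_3$ has exactly one negative eigenvalue downstream and is positive definite upstream.

Let $k=(\eta,\xi)$, $\Omega=\tau+M\xi$, and let $\br=(\dot p,\dot u,\dot H,0)$ be the eigenvector, normalized by $\dot p=\Omega$. Linearizing \eqref{RH} gives
\[
\Delta=l(X)+l(\Theta)\,[H\cdot\eta],\qquad X=\tau[U]+[F\cdot\eta],
\]
where $l=\br\cdot A_0(dU)^{-1}$. If $X=(X_\rho,X_m,X_H,X_E)$ and $\mathsf w$ is the specific enthalpy, then
\begin{multline}\label{l}
l(X)=\dot p\,X_\rho+\dot u\cdot(X_m-MX_\rho e_3)+\dot H\cdot X_H\\
+\Gamma\dot p\,\big(X_E-MX_{m,3}-H\cdot X_H-(\mathsf w-\tfrac12M^2)X_\rho\big).
\end{multline}

\textbf{2. Weak stability.} Set $\varrho=1-1/R$. When $H=0$ we have $\dot u=-k$ and $\Omega^2=k\cdot k$, and \eqref{l} gives $\Delta/\varrho=\Delta_{\rm gas}$, where
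\[
\Delta_{\rm gas}:=\big(2-\Gamma(R-1)M^2\big)\tau\Omega-\tau^2-RM^2|\eta|^2 .
\]
The outgoing root is given by $\nu^2\xi=M\tau+\omega$. Here $\omega=(\tau^2-\nu^2|\eta|^2)^{1/2}$, with $\im\omega<0$ for $\gamma>0$. It is simple except on the glancing set $\omega=0$. At $\eps=0$, \eqref{limit} yields
\[
\Delta_{\rm gas}=\omega\,(2M\tau+\omega).
\]
The second factor never vanishes: for real $\tau$, $\omega$ is either imaginary or of the sign of $\tau$. So the zeros are exactly the glancing points. By symmetry we consider only those with $\tau>0$. There $\partial_\xi^2\tau>0$ and $\partial_\xi\Delta>0$.

Now let $\eps$ be small. Away from this set, the outgoing root stays simple and $\Delta\neq0$. Near it, the fast root $\tau(\eta,\xi)$ has one nondegenerate critical point $\xi_g(\eta)$, which defines $\cG$. The real analytic function $\Delta(\eta,\cdot)$ has exactly one nearby complex zero $\xi_L(\eta)$, which is simple and therefore real. The corresponding $\tau$ is real. This proves Assumption \ref{A3}.

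For real $\tau$ near $\cG$, a real outgoing root satisfies $\xi\ge\xi_g$. So the shock is uniformly stable if $\Delta(\eta,\xi_g)>0$ for all $\eta$, and it is only weakly stable otherwise.

\textbf{3. The determinant on the glancing set.} Take $|k|=1$ and $\xi=\xi_g$. To leading order $\xi=M$, $|\eta|=\nu$, $\tau=\nu^2$ and $\Omega=1$. Let $H_1=H\cdot\eta/|\eta|$ and $H_k=H\cdot k$, so that $H_k=\nu H_1+MH_3+O(\eps^3)$. All identities in this step hold modulo $O(\eps^3)$. From \eqref{sym} and $\partial_\xi\Omega=M$,
\[
\Omega^2=1+|H|^2-H_k^2,\qquad\dot u=-(1+|H|^2)k+H_kH,\qquad\dot H=H-H_kk,
\]
\[
\xi=M\big(1-\tfrac12|H|^2-\tfrac12H_k^2\big)+H_kH_3 .
\]
The jump conditions for the planar shock give
\[
[H_t]=\varrho H_t,\qquad u_t^-=-\frac{\varrho H_3H_t}M,\qquad[p_*]=(R-1)M^2,\qquad
\Big[\mathsf w+\frac{u_3^2}2+\frac{|H_t|^2}\rho\Big]=0 .
\]
Consequently $X_{m,3}=0$, $X_H=\varrho\tau H_t$, and
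\[
\begin{aligned}
X_\rho&=\varrho\Big(\tau+\frac{\nu H_1H_3}{RM}\Big),\qquad
X_E=\big(\mathsf w+\tfrac12M^2+|H_t|^2\big)X_\rho-\varrho\tau RM^2,\\
X_{m,t}&=\varrho\Big(RM^2\eta+\frac{\nu^2H_3H_t}{RM}-\nu\big(1+R^{-1}\big)H_1H_t\Big).
\end{aligned}
\]
Also $[H\cdot\eta]=\varrho\nu H_1$ and $l(\Theta)=-(1+M^2)H_k+(1-\Gamma)MH_3$.

Insert these in \eqref{l} and use \eqref{limit} in the quadratic terms. Then $\Delta/\varrho-\Delta_{\rm gas}$ is the sum of the following contributions:
\[
\begin{array}{ll}
\nu^2M^2|H_t|^2-\nu^3MH_1H_3&\text{from }\dot u_3,\\[2pt]
\nu^2|H_t|^2-\nu^4|H|^2&\text{from }\dot u_t\text{ and }\dot H,\\[2pt]
H_1^2+(2+\Gamma)M^3\nu^{-1}H_1H_3&\text{from }X_\rho\text{ and }X_{m,t},\\[2pt]
-\nu^2(1+M^2)H_1^2-\nu M(M^2+\Gamma)H_1H_3&\text{from }\Theta.
\end{array}
\]
Their sum is
\begin{equation}\label{sum1}
2\nu^2M^2|H_t|^2-\nu^4H_3^2+M^4H_1^2-M\nu H_1H_3 .
\end{equation}

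Next let $\mathsf d=1-\varkappa(R-1)M^2$. Since $p=1/\varkappa$, the normal momentum balance gives $\nu^2\mathsf d=\varkappa\nu^2p^--|H_t|^2/(2\nu^2)$. We have
\[
\Delta_{\rm gas}=\mathsf d\,\tau\Omega+\tau(\nu^2\Omega-\tau)+RM^2(\tau\Omega-|\eta|^2).
\]
Both parentheses are $O(\eps^2)$, so
\begin{equation}\label{sum2}
\begin{aligned}
\Delta_{\rm gas}&=\nu^2\mathsf d+\nu^2(\nu^2\Omega^2-|\eta|^2)\\
&=\nu^2\mathsf d+\nu^2\big((\nu^2-M^2)|H_t|^2+\nu^2H_3^2-\nu^2H_1^2\big).
\end{aligned}
\end{equation}
Adding \eqref{sum1} and \eqref{sum2}, we obtain on $\cG$
\begin{equation}\label{final}
\frac\Delta\varrho=\frac{\varkappa+1}2\,p^-+\frac{1+2\varkappa-\varkappa^2}{2\varkappa(\varkappa+1)}\,|H_t|^2-\frac{H_1^2}\varkappa-\frac{\sqrt{\varkappa^2-1}}{2\varkappa}\,H_1H_3+O(\eps^3).
\end{equation}

The quadratic part is positive for $H_1=0$ when $\varkappa\le1+\sqrt2$. This threshold agrees with the one found in \cite{CR} for perpendicular shocks. The minimum over directions is attained at $H_1=\pm|H_t|$. Since $H_t=RH_t^-$ to leading order, the minimum equals $(\varkappa+1)/(2\varkappa)$ times
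\[
\varkappa p^--\sqrt{\frac{\varkappa+1}{\varkappa-1}}\,|H_3||H_t^-|-\frac{\varkappa^2+1}{(\varkappa-1)^2}\,|H_t^-|^2 .
\]
If \eqref{crit} is strictly reversed, the shock is thus uniformly stable for small $\eps$. If \eqref{crit} holds, then $\Delta|_\cG$ is an analytic function of the direction of $\eta$ that takes both signs. This gives part (a) and Assumption \ref{A4}.

\textbf{4. Acceleration.} For $g>0$ make the change of variables $x\mapsto x+\frac12gt^2$, $u_3\mapsto u_3+gt$. It is the identity at $t=0$. It preserves the jump conditions and adds the force $\rho ge_3$ to the momentum equation in \eqref{sym}. Let $\bar v^\pm(x)$ be the stationary solutions of the forced system whose values at $x=0$ are the two states of the planar shock. They depend only on $gx$, and $\bar H_3$ is constant. Solving \eqref{RH} with upstream state $\bar v^-(\psi)$ defines $\Phi$, and Assumption \ref{A1} holds with $\bar v=\bar v^+$.

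At $\eps=0$ the downstream solution satisfies $\nu^2\rho'=g$, $u_3'=-M\rho'$ and $c'=\Gamma\rho'/2$ at $x=0$. For the root $\tau=c|k|-u_3\xi$, at a glancing point with $|k|=1$,
\[
\partial_x\tau=\big(\tfrac12\Gamma+M^2\big)g/\nu^2>0 .
\]
By continuity, \eqref{glide} holds for small $\eps$ and every $g>0$. So Assumption \ref{A2} holds as well.

\textbf{5. Conclusion.} Let $e$ be the pressure direction, for which $\br\cdot A_0e=\Omega\ne0$, and let $w$ be given by Theorem \ref{main}. For $|x|\le1$ take the data $\bar v^-$ in $x<0$ and $\bar v^++a\,w\,e$ in $x>0$. Join them to the planar shock by a cutoff in $1\le|x|\le2$. These data satisfy $\dv H=0$. They are compatible to all orders, since at the front they agree to infinite order with an exact solution. They are $C^k$-close to the planar shock if first $g$ and then $a\neq0$ are chosen small.

Suppose that a shock solution of class $C^{242}$ exists, and pass to the accelerated frame. Conservation of mass across the front gives $\partial_t\psi=0$ at $t=0$. For a short time the front is spacelike for the upstream flow. So the upstream state equals $\bar v^-$ near the front, by local uniqueness for symmetric hyperbolic systems. The downstream state then solves \eqref{pb}, which contradicts Theorem \ref{main} with $d=3$. \qed

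\end{document}
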